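\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde O}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\begin{center}{\bf\large $N$-rogue wave solutions for every $N$ and arbitrary speeds in the generalized (2+1)-dimensional Camassa-Holm-Kadomtsev-Petviashvili equation}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 4mm
\noindent{\bf Abstract:} The known multiple rogue waves of the generalized (2+1)-dimensional Camassa-Holm-Kadomtsev-Petviashvili equation are rigid travelling patterns of $1,3,6,10,\dots$ lumps. In the regime where the equation is well posed, we construct $N$-rogue wave solutions for every $N$ and every list of admissible speeds, with repetitions allowed. They are global in time and converge in the energy space to a sum of $N$ lumps on explicit trajectories. Lumps with a common speed spread like $\sqrt t$ along the zeros of a Hermite polynomial, and they lag by an explicit multiple of $\log t$.

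\vskip 2mm
\noindent{\bf Keywords:} Rogue wave, lump, multi-soliton, Camassa-Holm-Kadomtsev-Petviashvili equation.

\section{Introduction}

Rational solutions that rise above a flat background and decay algebraically are common models of rogue waves \cite{CD}. In two space dimensions such a localized wave is also called a lump, and a solution made of $N$ of them is called an $N$-rogue wave. We follow this usage of \cite{LZ}; no localization in time is meant.

This paper concerns the generalized (2+1)-dimensional Camassa-Holm-Kadomtsev-Petviashvili (gCHKP) equation
\[
(u_t+\alpha u_x+\beta uu_x+\Upsilon u_{xxt})_x+u_{yy}=0,\qquad\beta\ne0. \tag{1}
\]
Qin et al.\ \cite{Qin} found low order rogue waves. Liu and Zhao \cite{LZ} obtained 1-, 3- and 6-rogue waves on a background $\tau_0$, as functions of $x+t$ and $y$. For such travelling waves Eq.~(1) becomes the Boussinesq equation. Its rational solutions are known for every triangular number $N=k(k+1)/2$ \cite{GPS,CD,YY}. Liu, Wei and Yang \cite{LWY} proved that every real, algebraically decaying solution has a polynomial tau function of degree $k(k+1)$. So this reduction cannot give $N=2,4,5,7,\dots$, and it cannot give lumps in relative motion. For the KP-I equation such solutions come from integrability \cite{Man,Gor,CZ}. No comparable structure is known for Eq.~(1), and to our knowledge no such solution of it has been constructed.

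We assume $\Upsilon<0$. (For $\Upsilon>0$ the operator $1+\Upsilon\partial_x^2$ is not invertible, and the 1-rogue wave of \cite{LZ} has real poles.) Replace $(x,y,t)$ by $\sqrt{-\Upsilon}\,(-x,y,t)$ and $u$ by $\tau_0-u/\beta$. Then Eq.~(1) takes the KP-BBM-I form
\[
(u_t-u_{xxt}+\kappa u_x+uu_x)_x=u_{yy},\qquad \kappa=-(\alpha+\beta\tau_0). \tag{2}
\]
For each speed $c>\kappa_+:=\max(\kappa,0)$ it has the 1-rogue wave $\phi_{c,\kappa}(x-ct,y)$, where
\[
\phi_{c,\kappa}=\partial_xw_{c,\kappa},\qquad
w_{c,\kappa}=12c\,\partial_x\log\Big(x^2+(c-\kappa)y^2+\frac{3c}{c-\kappa}\Big). \tag{3}
\]
The 1-rogue wave of \cite{LZ} is the case $c=1$. Let $\|\cdot\|$ and $\ip{\cdot}{\cdot}$ be the norm and inner product of $L^2(\R^2)$, and let $J=\partial_x^{-1}\partial_y$. The energy space $\cX$ has the norm $\|u\|_\cX^2=\|u\|^2+\|u_x\|^2+\|Ju\|^2$.

\begin{theorem}\label{main}
Let $\kappa\in\R$, $N\ge1$ and $\kappa_+<s_1\le\dots\le s_N$. Call a maximal set of indices with equal speeds a cluster. For each cluster, say of $n$ indices with speed $s$, choose any $a\in\R$. Assign to its indices, in increasing order, the zeros $h_j$ of the Hermite polynomial $H_n$ (with weight $e^{-x^2}$). Put $\vartheta=s-\kappa$ and
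\[
\begin{gathered}
\gamma=\Big(\frac{192s^2\vartheta}{s+4\vartheta}\Big)^{1/4},\qquad
\omega=\frac{s^2+s\vartheta+8\vartheta^2}{(s+4\vartheta)^2},\\
d=\frac{12(n-1)s(1-\omega)}{\gamma^2},\qquad
\lambda=\frac{4s(1+3\omega)}{\gamma^2},
\end{gathered}\tag{4}
\]
\[
\bar x_j(t)=st+\gamma h_j\sqrt t-d\log t+\lambda h_j^2+a. \tag{5}
\]
For every $\delta>0$, Eq.~(2) has a solution $u\in C(\R;\cX)$, even in $y$, such that
\[
\Big\|u(t)-\sum_{j=1}^N\phi_{s_j,\kappa}\big(x-\bar x_j(t),y\big)\Big\|_\cX=O(t^{-1/2+\delta})
\qquad(t\to+\infty). \tag{6}
\]
\end{theorem}

For $n=1$ the trajectory is $st+a$. For $n\ge2$ we have $d>0$, because $0<\omega<1$. Taking all $s_j=1$ gives, for every $N$, a solution made of $N$ copies of the 1-rogue wave of \cite{LZ}.

The proof follows the backward construction of Martel \cite{Mar}, with a topological choice of final data as in \cite{CMM}. An energy with a position-dependent speed was used for algebraically decaying solitons by Martel and Merle \cite{MM}. The closest results on equal speeds are one-dimensional: Lan and Wang \cite{LW}, and Eychenne and Valet \cite{EV}, obtained $\sqrt t$ separation for Benjamin-Ono type equations. The $\sqrt t$ law and the Hermite pattern are known for the explicit KP-I solutions \cite{Gor,CZ,YY2}.

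The difficulty here is that linear waves cross the lumps in both directions, so the usual monotonicity formula is not available. We show that the localized energy nevertheless loses at most a factor $t^\Gamma$ with $\Gamma<3$. We then build an approximation whose error contributes only $t^{-3}$ to this energy, up to logarithms.

Section 2 collects the properties of the 1-rogue wave solutions. Section 3 builds approximate $N$-rogue wave solutions. Section 4 turns them into exact solutions, and Section 5 concludes.

\section{1-rogue wave solutions}

Put $A=1-\partial_x^2$. Eq.~(2) reads
\[
Au_t=\partial_x\big(J^2u-\kappa u-\tfrac12u^2\big). \tag{7}
\]
Its linear part generates a group of unimodular Fourier multipliers, and solutions are understood in the Duhamel sense. Let
\[
\|u\|_\cY^2=\|u\|^2+\|u_x\|^2,\qquad \|u\|_\cZ^2=\|u\|_\cX^2+\|u_y\|_\cX^2 .
\]
Since $|\eta|\le\xi^2+\eta^2/\xi^2$, we have $\cX\subset H^{1/2}(\R^2)$, so $\cX$ embeds compactly in $L^2_{\rm loc}$. The identity $\partial_y\int f^2dx=-2\int f_x\,Jf\,dx$ and the embedding $\cY\subset L^2_yL^\infty_x$ give
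\[
\|f\|_{L^\infty_yL^2_x}^2\le2\|f_x\|\,\|Jf\|,\qquad \|fg\|\lesssim\|f\|_\cX\|g\|_\cY. \tag{8}
\]
The Cauchy problem was studied in \cite{BLT,ST}. We prove the version that we need, for all $\kappa$.

\begin{lemma}\label{cauchy}
For data in $\cZ$, Eq.~(7) has a unique solution in $C(\R;\cZ)\cap C^1(\R;\cY)$, and it depends continuously on the data. If a sequence of such solutions is bounded in $\cX$ at one time, then a subsequence converges weakly in $\cX$, at every time, to a solution $u\in C(\R;\cX)$.
\end{lemma}

\begin{proof}
Let $\mathcal B(u)=A^{-1}\partial_x(u^2)$. By (8), $\mathcal B$ is Lipschitz for the $\cY$ norm on bounded subsets of $\cX$, and
\[
\|J\mathcal B(u)\|+\|\partial_y\mathcal B(u)\|_\cY\lesssim\|u\|_\cX\|u_y\|_\cY .
\]
Next, $J\partial_y\mathcal B(u)=2A^{-1}\big(u_y^2+\partial_x(uJu_y)-u_xJu_y\big)$. The operators $A^{-1}$ and $A^{-1}\partial_x$ map $L^1_x$ to $L^2_x$, and $\|u_x\|_{L^\infty_yL^2_x}^2\le2\|u_x\|\|u_{xy}\|$. Hence
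\[
\|J\partial_y\mathcal B(u)\|\lesssim(\|u\|_\cX+\|u_y\|_\cY)\|u_y\|_\cX .
\]
So $\mathcal B$ is a bounded quadratic map on $\cZ$, and Picard iteration gives local solutions. They lie in $C^1(\cY)$ by the equation. Unitarity of the group gives $\frac d{dt}\|Ju\|^2=-\ip{Ju}{J\mathcal B(u)}$. It follows that $\|u\|_\cY$ and
\[
\mathcal H(u)=\tfrac12\|Ju\|^2-\tfrac\kappa2\|u\|^2-\tfrac16\int u^3
\]
are conserved. As $\int|u|^3\lesssim\|u\|_\cY^{5/2}\|Ju\|^{1/2}$, the norm $\|u\|_\cX$ is bounded for all times in terms of its initial value. Gronwall's inequality, applied first to $\|u_y\|_\cY$ and then to $\|u_y\|_\cX$, shows that the solution is global.

A sequence as in the statement is bounded in $L^\infty(\R;\cX)$, with time derivatives bounded in $H^{-1}$. So a subsequence converges at every time, weakly in $\cX$ and strongly in $L^2_{\rm loc}$. The limit $u$ satisfies Duhamel's formula. It lies in $C(\R;\cY)$ and is weakly continuous in $\cX$.

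Given $t'$, approximate $u(t')$ in $\cX$ by data in $\cZ$. By the Lipschitz bound, the corresponding solutions tend to $u(t)$ in $\cY$, and hence weakly in $\cX$. Therefore $\mathcal H(u(t))\le\mathcal H(u(t'))$ for all $t,t'$, so $\mathcal H(u)$ is constant. Thus $\|Ju(t)\|$ is continuous, and $u\in C(\R;\cX)$.
\end{proof}

The function $\phi=\phi_{c,\kappa}$ is even in $x$ and in $y$, and it solves
\[
cA\phi+J^2\phi-\kappa\phi=\tfrac12\phi^2. \tag{9}
\]
Write $z=(x,y)$ and $\jb z=(1+|z|^2)^{1/2}$. Locally uniformly in $(c,\kappa)$, the function $w_{c,\kappa}$ and its parameter derivatives satisfy $|\nabla^lw|\lesssim\jb z^{-1-l}$. On the axis,
\[
\phi(x,0)=-24c\,x^{-2}+O(x^{-4}),\qquad \phi_x(x,0)=48c\,x^{-3}+O(|x|^{-5}). \tag{10}
\]
With $\vartheta=c-\kappa$ we have
\[
\phi=\vartheta\,Q\big(\sqrt{\vartheta/c}\,x,\ \vartheta y/\sqrt c\big),\qquad
Q=\frac{24(3-x^2+y^2)}{(3+x^2+y^2)^2}.
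\]
Integration in polar coordinates gives $\|Q\|^2=96\pi$ and $\|Q_x\|^2=64\pi$. So $\|\phi\|^2=96\pi c\sqrt\vartheta$, and $P=\frac12\ip{A\phi}{\phi}=48\pi c\sqrt\vartheta+32\pi\vartheta^{3/2}$ has the derivatives
\[
P_c=\frac{24\pi(c+4\vartheta)}{\sqrt\vartheta}>0,\qquad
P_\kappa=-\frac{24\pi(c+2\vartheta)}{\sqrt\vartheta}. \tag{11}
\]
By (9), the linearized operator $L=cA+J^2-\kappa-\phi$ satisfies
\[
L\phi_x=0,\qquad L\partial_c\phi=-A\phi. \tag{12}
\]

We use one external result, due to Liu and Wei \cite[Theorems 1 and 2 of the arXiv version]{LiuWei}:

\smallskip
\emph{The operator $L_0=-\partial_x^2+1+J^2-Q$ has exactly one negative eigenvalue, counted with multiplicity. Every smooth solution of $\partial_x^2L_0f=0$ that tends to zero at infinity is a linear combination of $Q_x$ and $Q_y$.}

\begin{lemma}\label{spec}
If $f\in\cX\setminus\{0\}$ is even in $y$ and $\ip f{A\phi}=\ip f{A\phi_x}=0$, then $\ip{Lf}f>0$.
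\end{lemma}

\begin{proof}
After scaling, $L$ is $\vartheta L_0$, so its quadratic form has no two-dimensional negative subspace. By (11) and (12), $\ip{L\partial_c\phi}{\partial_c\phi}=-P_c<0$, and the $L$-orthogonal complement of $\partial_c\phi$ is $\{A\phi\}^\perp$. So the form is nonnegative on this complement, and it vanishes at $f$ only if $Lf=0$.

The symbol of $cA+J^2-\kappa$ is $\gtrsim1+\xi^2+|\eta|$. Hence a solution $f\in\cX$ of $Lf=0$ lies in every $H^m$, and so $f\in\operatorname{span}(\phi_x,\phi_y)$. Evenness and $\ip f{A\phi_x}=0$ then force $f=0$.
\end{proof}

\section{Approximate $N$-rogue wave solutions}

It suffices to prove (6) with $2\delta$ in place of $\delta$, for
\[
0<\delta<\min\big(\tfrac1{10},\,1-\kappa_+/s_1\big).
\]
From now on $t\ge t_0$, with $t_0$ large. The symbol $\tO(t^{-r})$ means $O(t^{-r}\log^mt)$ for some fixed $m$. We write $k\sim j$ if $k\ne j$ and $s_k=s_j$. In formulas about an index $j$, the letters $n,s,\gamma,\dots$ refer to its cluster.

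Define $S_l=S_l(j)=\sum_{k\sim j}(h_j-h_k)^{-l}$ and the symmetric matrices
\[
(Wp)_j=\sum_{k\sim j}\frac{p_j-p_k}{(h_j-h_k)^2},\qquad
(Mp)_j=\frac32\sum_{k\sim j}\frac{p_j-p_k}{(h_j-h_k)^4}.
\]
The following facts are classical \cite{Ahm}.

\begin{lemma}\label{herm}
On each cluster, $W$ has the eigenvalues $0,1,\dots,n-1$, and $M=\frac14W(W+2)$. Moreover, with $h^2=(h_j^2)_j$,
\[
S_1=h_j,\quad S_2=\frac{2(n-1)-h_j^2}3,\quad S_3=\frac{h_j}2,\quad (Mh^2)_j=2h_j^2-(n-1). \tag{13}
\]
\end{lemma}

\begin{proof}
The function $r=H_n'/H_n$ satisfies $r'+r^2=2xr-2n$. Inserting $r(h_j+\tau)=\tau^{-1}+S_1-S_2\tau+S_3\tau^2+\cdots$ gives the three sums.

Expand $h_k^l$ about $h_j$ and use $S_1=h_j$. This shows that $(Wh^l)_j$ is $lh_j^l$ plus a polynomial in $h_j$ of degree at most $l-2$, which gives the eigenvalues. In particular $(Wh^2)_j=2h_j^2-(n-1)$.

The function $U=\frac12|x|^2-\sum_{j<k}\log|x_j-x_k|$ on $\R^n$ has a critical point at $h$, with Hessian $1+W$. It satisfies
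\[
|\nabla U|^2=|x|^2-n(n-1)+\sum_{j\ne k}(x_j-x_k)^{-2}.
\]
Taking Hessians at $h$ gives $2(1+W)^2=2+8M$. The remaining claims follow.
\end{proof}

Consider positions $x_j$ and speeds $c_j$ such that
\[
p_j=x_j-\bar x_j(t),\qquad q_j=c_j-\dot{\bar x}_j(t),\qquad |p|\le1,\qquad |q|\le t^{-1}. \tag{14}
\]
Then $x_1<\dots<x_N$ and $c_1<\dots<c_N$, and
\[
c_j=s+\frac{\gamma h_j}{2\sqrt t}+O(t^{-1}),\qquad
x_j-x_k=\gamma(h_j-h_k)\sqrt t+O(1)\quad(k\sim j). \tag{15}
\]
Lumps in different clusters are at distance $\gtrsim t$.

Each lump sits on the tails of the others, and a constant background only changes $\kappa$. This suggests the ansatz
\[
R=\sum_j\phi_j,\qquad \phi_j=\phi_{c_j,\kappa+b_j}(z_j),\qquad z_j=(x-x_j,y),\qquad
b_j(t)=-\frac{24sS_2}{\gamma^2t}.
\]
Define $w_j$ and $L_j$, and evaluate $P_c$ and $P_\kappa$, with the same parameters. By (9),
\[
J^2R-\kappa R-\tfrac12R^2=-\sum_jc_jA\phi_j-\Phi,\qquad
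\Phi=\sum_{k<l}\phi_k\phi_l-\sum_kb_k\phi_k. \tag{16}
\]
For each $j$ we split $\Phi=\phi_jV_j+\Phi_j$, where $V_j=\sum_{k\ne j}\phi_k-b_j$ and $\Phi_j$ collects the terms that do not contain $\phi_j$.

We want to write the terms produced by $\dot c_j$ and $\dot b_j$ as $x$-derivatives. The potentials $\partial_cw_j$ and $\partial_\kappa w_j$ just fail to be in $L^2$, so we truncate them. Fix a smooth function $\theta$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and put
\[
\zeta_j=\theta(|z_j|/t)\,\partial_cw_j,\qquad \zeta_j'=\theta(|z_j|/t)\,\partial_\kappa w_j,
\]
\[
\Phi^*=\Phi+\sum_j\dot b_jA\zeta_j',\qquad
f_j=\frac{\ip{\Phi^*}{\partial_x\phi_j}}{P_c},\qquad
\Psi=\Phi^*+\sum_jf_jA\zeta_j,
\]
\[
E=\sum_j\big[f_j(\partial_x\zeta_j-\partial_c\phi_j)+\dot b_j(\partial_x\zeta_j'-\partial_\kappa\phi_j)\big].
\]

\begin{lemma}\label{size}
Under (14), the quantities $\|\Phi\|$, $\|\Phi^*\|$, $\|\Psi\|$, $f_j$ and $\|V_j\partial_x\phi_j\|$ are $\tO(t^{-3/2})$. Moreover $\|V_j\partial_c\phi_j\|=O(t^{-1})$, and $\ip\Psi{\partial_x\phi_j}$ and $\|E\|_\cX$ are $\tO(t^{-5/2})$.
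\end{lemma}

\begin{proof}
Let $\Omega_j$ be the convex set where $|z_j|=\min_k|z_k|$. There $|z_k|\gtrsim\sqrt t+|z_j|$ for $k\ne j$, so $|V_j|\lesssim t^{-1}$ and $|\nabla V_j|\lesssim t^{-3/2}$. By (10), (15) and the choice of $b_j$, we have $V_j(x_j,0)=O(t^{-3/2})$. Hence, on $\Omega_j$,
\[
|V_j|\lesssim t^{-3/2}\min(\jb{z_j},\sqrt t),\qquad
|\Phi_j|+\sqrt t\,|\nabla\Phi_j|\lesssim t^{-1}(\sqrt t+|z_j|)^{-2}. \tag{17}
\]
Integration gives the bound for $\Phi$. It also gives the bounds for $V_j\partial_x\phi_j$ and $V_j\partial_c\phi_j$ on $\Omega_j$. Outside $\Omega_j$ these two follow from $|\partial_x\phi_j|\lesssim t^{-3/2}$, $|\partial_c\phi_j|\lesssim t^{-1}$, $\|\phi_k\|\lesssim1$ and $|b_j|\lesssim t^{-1}$.

The decay of $w$ gives $\|A\zeta_j\|\lesssim\sqrt{\log t}$ and $\|\partial_x\zeta_j-\partial_c\phi_j\|_\cX\lesssim t^{-1}$, and likewise for $\zeta_j'$. Also
\[
\int\jb{z_j}^{-2}\jb{z_k}^{-2}=\tO(t^{-1})\qquad(k\ne j). \tag{18}
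\]
An integration by parts therefore yields
\[
\ip{A\zeta_k}{\partial_x\phi_j}=-P_c\delta_{jk}+\tO(t^{-1}),\qquad
\ip{A\zeta_k'}{\partial_x\phi_j}=-P_\kappa\delta_{jk}+\tO(t^{-1}). \tag{19}
\]
The remaining bounds follow from these estimates, from $\dot b_j=O(t^{-2})$, and from the definition of $f_j$.
\end{proof}

The number $f_j$ is the acceleration of the $j$th lump. The next lemma determines the constants (4).

\begin{lemma}\label{force}
Under (14), $f_j=\ddot{\bar x}_j+t^{-2}(Mp)_j+\tO(t^{-5/2})$.
\end{lemma}

\begin{proof}
Take a disc in $\Omega_j$ with centre $(x_j,0)$ and radius comparable to $\sqrt t$. Its exterior contributes $O(t^{-1}\|\Phi\|)=\tO(t^{-5/2})$ to $\ip\Phi{\partial_x\phi_j}$.

Inside the disc, replace $\Phi_j$ by its value at the centre, and $V_j$ by its Taylor polynomial of degree two. The errors are $O(t^{-5/2}|z_j|)$ and $O(t^{-5/2}|z_j|^3)$, and they contribute $\tO(t^{-5/2})$. By parity, only the term $\partial_xV_j(x_j,0)(x-x_j)$ survives the integration. The integral of $(x-x_j)\phi_j\partial_x\phi_j$ over the disc is $-\frac12\|\phi_j\|^2+O(t^{-1})$. With (10) and (19) we obtain
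\[
f_j=-48F(c_j)\sum_{k\sim j}\frac{c_k}{(x_j-x_k)^3}-\frac{P_\kappa}{P_c}\,\dot b_j+\tO(t^{-5/2}),
\]
where $F(c)=\|\phi_{c,\kappa}\|^2/(2P_c)=2c(c-\kappa)/(5c-4\kappa)$. At $c=s$, (4) and (11) give
\[
96sF=\gamma^4,\qquad sF'+F=2s\omega,\qquad F-sP_\kappa/P_c=s .
\]
Insert the expansion of $c_j$ from (15), together with
\[
x_j-x_k=\gamma(h_j-h_k)\sqrt t+\lambda(h_j^2-h_k^2)+p_j-p_k .
\]
Using $\sum_{k\sim j}h_k(h_j-h_k)^{-3}=h_jS_3-S_2$ and $S_3=h_j/2$, we find
\[
f_j=-\frac{\gamma h_j}{4t^{3/2}}
+\frac1{t^2}\Big[(Mp)_j+\lambda(Mh^2)_j+\frac{24s}{\gamma^2}(S_2-\omega h_j^2)\Big]+\tO(t^{-5/2}).
\]
By (13) and (4), the last two terms in the bracket add up to $d$. Finally, $\ddot{\bar x}_j=-\gamma h_j/(4t^{3/2})+d/t^2$.
\end{proof}

\section{$N$-rogue wave solutions}

Fix $t_1>t_0$ and parameters at time $t_1$ that satisfy (14) strictly. Let $u$ be the solution given by Lemma~\ref{cauchy} with $u(t_1)=R(t_1)\in\cZ$. It is even in $y$. For $t\le t_1$ we write $u=R+\eps$, with $x_j(t)$ and $c_j(t)$ determined by
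\[
\ip\eps{A\phi_j}=\ip\eps{A\partial_x\phi_j}=0,\qquad 1\le j\le N. \tag{20}
\]
By (11), (18) and parity, the Jacobian of these conditions is a small perturbation of an invertible diagonal matrix when $\eps$ is small. So the implicit function theorem gives $C^1$ parameters, continuous in the final data, for as long as (14) and
\[
\|\eps\|_\cX\le t^{-3/2+\delta} \tag{21}
\]
hold, and slightly beyond. In Lemmas~\ref{mod}--\ref{energy} we assume (14), (20) and (21) on an interval $[t_*,t_1]$ with $t_*\ge t_0$. All constants, and all terms $o(1)$ as $t\to\infty$, are independent of $t_1$ and of the final data.

Put $\mu_j=\dot x_j-c_j$ and $\nu_j=\dot c_j-f_j$. Equations (7) and (16) give
\[
\eps_t=A^{-1}\partial_x\cN+\sum_j(\mu_j\partial_x\phi_j-\nu_j\partial_c\phi_j)+E, \tag{22}
\]
where, for each $j$,
\[
\cN=(J^2-\kappa-R)\eps-\tfrac12\eps^2-\Psi=(L_j-c_jA-V_j)\eps-\tfrac12\eps^2-\Psi. \tag{23}
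\]

\begin{lemma}\label{mod}
We have $\mu_j=O(t^{-3/2+\delta})$ and $\nu_j=\tO(t^{-5/2+\delta})$. In particular $\dot c_j=\tO(t^{-3/2})$.
\end{lemma}

\begin{proof}
By (12), (20), (23) and Lemma~\ref{size},
\[
\ip\cN{\partial_x\phi_j}=-\ip{V_j\eps+\tfrac12\eps^2+\Psi}{\partial_x\phi_j}=\tO(t^{-5/2}). \tag{24}
\]
Differentiate the two conditions (20) in time, and use (22), (18) and parity. In the first condition, the term $\dot x_j\ip\eps{A\partial_x\phi_j}$ vanishes. We get
\begin{align*}
|\nu_j|&\le\tO(t^{-5/2})+\tO(t^{-1})(|\mu|+|\nu|),\\
|\mu_j|&\le O(\|\eps\|_\cX+\|\Psi\|+\|E\|)+\tO(t^{-1})(|\mu|+|\nu|).
\end{align*}
The claim follows.
\end{proof}

We now interpolate the speeds. Given $\sigma\in(0,\frac16)$, choose a smooth $\psi$ with $\psi=0$ on $(-\infty,\sigma]$, $\psi=1$ on $[1-\sigma,\infty)$ and $\psi'\le1+3\sigma$, such that $\psi'$ is the square of a smooth nonnegative function. Then $|\psi(r)-r|\le3\sigma$ on $[0,1]$. Put
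\[
\chi=c_1+\sum_{j<N}(c_{j+1}-c_j)\,\psi\Big(\frac{x-x_j}{x_{j+1}-x_j}\Big),\qquad
\cT=\partial_t+\chi\partial_x .
\]
By (15), the ratio $(c_{j+1}-c_j)/(x_{j+1}-x_j)$ is asymptotic to $1/(2t)$ inside a cluster and to $1/t$ between clusters. Hence
\[
0\le\chi_x\le\frac{1+3\sigma+o(1)}t,\qquad |\partial_x\sqrt{\chi_x}|\lesssim t^{-1},\qquad
|\chi-c_j|\lesssim\min(1,|z_j|/t). \tag{25}
\]
The set $\Sigma=\{(x,y):\chi_x\ne0\}$ is at distance $\gtrsim\sqrt t$ from every centre $(x_j,0)$. On $[x_j,x_{j+1}]$, with $r=(x-x_j)/(x_{j+1}-x_j)$, Lemma~\ref{mod} gives
\[
\cT\chi=(c_{j+1}-c_j)(\psi(r)-r)\chi_x+\tO(t^{-3/2}).
\]
Therefore, on the whole line,
\[
|\cT\chi|\le3\sigma(c_N-c_1)\chi_x+\tO(t^{-3/2}). \tag{26}
\]

\begin{lemma}\label{transport}
We have $\|\cT R\|_{L^\infty}=O(t^{-3/2+\delta})$ and $\|\cT\Psi\|=\tO(t^{-5/2})$.
\end{lemma}

\begin{proof}
We have
\[
\cT\phi_k=(\chi-c_k-\mu_k)\partial_x\phi_k+\dot c_k\partial_c\phi_k+\dot b_k\partial_\kappa\phi_k .
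\]
The factor $\chi-c_k$ vanishes unless $|z_k|\gtrsim\sqrt t$. With (25) this gives the first claim. It also follows that $|\nabla^l\cT\phi_k|\lesssim t^{-1}\jb{z_k}^{-2-l}$ for $l=0,1$. So on $\Omega_j$,
\[
|\cT V_j|\lesssim t^{-2},\qquad |\nabla\cT V_j|\lesssim t^{-5/2},\qquad
|\cT\Phi_j|\lesssim t^{-2}(\sqrt t+|z_j|)^{-2}.
\]
At the centre $(x_j,0)$ we have $\chi=c_j$. So (10) and (15) give
\[
\cT V_j(x_j,0)=\sum_{k\sim j}\frac{48c_k(c_j-c_k)}{(x_j-x_k)^3}-\dot b_j+\tO(t^{-5/2})=\tO(t^{-5/2}),
\]
because the sum equals $24sS_2/(\gamma^2t^2)+O(t^{-5/2})$. Thus $|\cT V_j|\le\tO(t^{-5/2})\min(\jb{z_j},\sqrt t)$ on $\Omega_j$. Together with (17), this yields $\|\cT\Phi\|=\tO(t^{-5/2})$.

The functions $\cT A\zeta_j$ and $\cT A\zeta_j'$ are $O(t^{-1}\jb{z_j}^{-1})$ and are supported in $|z_j|\le2t$. So their norms are $\tO(t^{-1})$, and $\|\cT\Phi^*\|=\tO(t^{-5/2})$. Finally,
\[
\frac d{dt}\ip{\Phi^*}{\partial_x\phi_j}
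=\int\cT(\Phi^*\partial_x\phi_j)+\int\chi_x\Phi^*\partial_x\phi_j=\tO(t^{-5/2}).
\]
Hence $\dot f_j=\tO(t^{-5/2})$, and the bound for $\cT\Psi$ follows.
\end{proof}

Define
\[
e(g)=(\chi-\kappa)g^2+\chi g_x^2+(Jg)^2,\qquad \mathcal Q(g)=\int e(g)-\int Rg^2 .
\]
Since $s_1>\kappa_+$, the density $e(g)$ is comparable to $g^2+g_x^2+(Jg)^2$.

\begin{lemma}\label{coer}
There is $c_0>0$ such that, for large $t$, every $g\in\cX$ that is even in $y$ and satisfies the conditions (20) obeys
\[
\mathcal Q(g)\ge c_0\|g\|_\cX^2,\qquad \mathcal Q(g)\ge\int_\Sigma e(g)-o(1)\|g\|_\cX^2 .
\]
\end{lemma}

\begin{proof}
Take any sequence of times tending to infinity, with parameters satisfying (14) and admissible functions $g_m$ of norm one. Along a subsequence, $g_m(x+x_j,y)$ converges weakly in $\cX$ to some $g^j$. This limit is even in $y$ and satisfies the orthogonality conditions of Lemma~\ref{spec} for $\phi_{s_j,\kappa}$.

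Local compactness and the decay of $\phi$ give $\int Rg_m^2\to\sum_j\int\phi_{s_j,\kappa}(g^j)^2$. Discs of any fixed radius about the centres are eventually disjoint and lie outside $\Sigma$. On them $\chi=c_j\to s_j$. By weak lower semicontinuity,
\[
\liminf\Big(\mathcal Q(g_m)-\int_\Sigma e(g_m)\Big)\ge\sum_j\ip{L_{s_j,\kappa}g^j}{g^j}\ge0,
\]
where $L_{s_j,\kappa}$ is the operator $L$ at $\phi_{s_j,\kappa}$. This proves the second inequality.

If $\limsup\mathcal Q(g_m)\le0$, then all $g^j$ vanish by Lemma~\ref{spec}. Then $\int Rg_m^2\to0$, while $\int e(g_m)\gtrsim1$. This contradiction proves the first inequality.
\end{proof}

\begin{lemma}\label{energy}
If $\sigma$ is small and $t_0$ is large, then $\|\eps\|_\cX\le\frac12t^{-3/2+\delta}$ on $[t_*,t_1]$.
\end{lemma}

\begin{proof}
Consider
\[
G=\tfrac12\mathcal Q(\eps)-\tfrac16\int\eps^3-\ip\Psi\eps=\tfrac12\mathcal Q(\eps)+\tO(t^{-3+\delta}). \tag{27}
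\]
Its gradient in $\eps$ is $\cK=\cN+A_\chi\eps$, where $A_\chi\eps=\chi\eps-(\chi\eps_x)_x$. Thus
\[
\dot G=\ip\cK{\eps_t}+\tfrac12\int\chi_t(\eps^2+\eps_x^2)-\tfrac12\int R_t\eps^2-\ip{\Psi_t}\eps .
\]
Here $\eps\in C(\cZ)\cap C^1(\cY)$, and $\|J\eps\|^2$ is differentiated by unitarity, as in Lemma~\ref{cauchy}. This removes the only pairing that is not directly defined, $\ip{J^2\eps}{A^{-1}\partial_xJ^2\eps}$, which is formally zero. Other pairings $\ip{J^2\eps}g$ mean $\ip{J\eps}{Jg}$. We insert (22).

\emph{Step 1: the modulation terms.} By (20), (24) and (25),
\[
\ip\cK{\partial_x\phi_j}=\ip\cN{\partial_x\phi_j}+\ip{(A_\chi-c_jA)\eps}{\partial_x\phi_j}
=\tO(t^{-5/2})+O(t^{-3/2}\|\eps\|_\cX).
\]
We used that $\chi=c_j$ unless $|z_j|\gtrsim\sqrt t$. Next, $\ip{L_j\eps}{\partial_c\phi_j}=-\ip\eps{A\phi_j}=0$. So (23), (25) and Lemma~\ref{size} give
\[
\ip\cK{\partial_c\phi_j}=\tO(t^{-1})\|\eps\|_\cX+O(\|\eps\|^2+\|\Psi\|)=\tO(t^{-3/2}).
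\]
Also $|\ip\cK E|\lesssim(\|\eps\|_\cX+\|\Psi\|)\|E\|_\cX$. By Lemma~\ref{mod}, the last two terms of (22) contribute $\tO(t^{-4+\delta})$ to $\dot G$.

\emph{Step 2: the main term.} Skew-symmetry gives $\ip\cN{A^{-1}\partial_x\cN}=0$. Let $B=-\partial_x^2A^{-1}=1-A^{-1}$, so that $0\le B\le1$. Since $A_\chi\eps=A(\chi\eps)+(\chi_x\eps)_x$,
\[
\ip{A_\chi\eps}{A^{-1}\partial_x\cN}=\ip{\chi\eps}{\partial_x\cN}+\ip{\chi_x\eps}{B\cN}.
\]
Put $v=J\eps$, so that $v_x=\eps_y$. Integrating by parts and writing $\chi_t=\cT\chi-\chi\chi_x$, we obtain $\dot G=I_1+I_2+\tO(t^{-4+\delta})$, where
\begin{align*}
I_1={}&\tfrac12\int\chi_x\big[v^2-(\chi-\kappa)\eps^2-\chi\eps_x^2\big]+\tfrac12\int(\cT\chi)(\eps^2+\eps_x^2)\\
&+\ip{\chi_xv_x}{A^{-1}v_x}-\kappa\ip{\chi_x\eps}{B\eps},\\
I_2={}&-\tfrac12\int(\cT R)\eps^2-\ip{\cT\Psi}\eps+\int\chi_x\big(\tfrac12R\eps^2+\tfrac13\eps^3\big)\\
&-\ip{\chi_x\eps}{B(R\eps+\tfrac12\eps^2+\Psi)}.
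\end{align*}

Let $\rho=\sqrt{\chi_x}$. The kernel of $A^{-1}$ is $\frac12e^{-|x|}$. Hence the commutator of $\rho$ with $A^{-1}$ or $B$ has $L^2$ operator norm at most $\|\rho_x\|_{L^\infty}\lesssim t^{-1}$. Also $\rho\lesssim t^{-1/2}$, $|\chi_{xx}|\lesssim t^{-3/2}$, and $|R|\lesssim t^{-1}$ on $\Sigma$. Therefore, up to errors $O(t^{-3/2}\|\eps\|_\cX^2)$,
\begin{gather*}
\ip{\chi_x\eps}{B(R\eps)}\approx\ip{\rho\eps}{B(\rho R\eps)}\approx0,\qquad
\ip{\chi_xv_x}{A^{-1}v_x}\approx\ip{\rho v}{B(\rho v)}\ge0,\\
\ip{\chi_x\eps}{B\eps}\approx\ip{\rho\eps_x}{A^{-1}(\rho\eps_x)}\in\Big[0,\int\chi_x\eps_x^2\Big].
\end{gather*}
The first relation, (8), (21) and Lemmas~\ref{size} and~\ref{transport} give $I_2=\tO(t^{-4+\delta})$. The other two relations and (26) give
\[
I_1\ge-\frac12\Big(1+\frac{2\kappa_+}{s_1}+C\sigma+o(1)\Big)\int\chi_x\,e(\eps)-\tO(t^{-4+\delta}),
\]
where $C$ depends only on $\kappa$ and the $s_j$.

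\emph{Step 3: integration.} By the choice of $\delta$, we can fix $\Gamma$ with
\[
1+2\kappa_+/s_1<\Gamma<3-2\delta,
\]
and then fix $\sigma$ small. By (25), Lemma~\ref{coer} and (27),
\[
\dot G\ge-\frac\Gamma{2t}\int_\Sigma e(\eps)-\tO(t^{-4+\delta})\ge-\frac\Gamma tG-o(t^{-4+2\delta}).
\]
Since $G(t_1)=0$ and $\Gamma-4+2\delta<-1$,
\[
t^\Gamma G(t)\le\int_t^{t_1}o(\tau^{\Gamma-4+2\delta})\,d\tau=o(t^{\Gamma-3+2\delta}).
\]
Now (27) and Lemma~\ref{coer} give $\|\eps\|_\cX^2=o(t^{-3+2\delta})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\Pi$ be the orthogonal projection onto the range of $W$. By Lemma~\ref{herm}, $W\ge1$ on this range. For $p^1$ in the ball
\[
\mathcal D=\{p^1\in\operatorname{ran}W:\ |p^1|\le t_1^{-1/2+2\delta}\}
\]
take the final data $p(t_1)=p^1$ and $q(t_1)=-Wp^1/(2t_1)$. Let $[t_*,t_1]\subset[t_0,t_1]$ be the largest interval on which (14), (20), (21) and
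\[
|\Pi p|\le t^{-1/2+2\delta} \tag{28}
\]
hold. On this interval Lemmas~\ref{force} and~\ref{mod} give
\[
\dot p=q+O(t^{-3/2+\delta}),\qquad \dot q=t^{-2}Mp+\tO(t^{-5/2+\delta}).
\]
Put $g=tq+\frac12Wp$. Since $M=\frac14W(W+2)$, the system becomes
\[
t\dot g=(1+\tfrac12W)g+\tO(t^{-1/2+\delta}),\qquad
t\dot p=-\tfrac12Wp+g+O(t^{-1/2+\delta}).
\]
Both $g$ and $(1-\Pi)p$ vanish at $t_1$, and $W\ge0$. Backward integration shows that both are $\tO(t^{-1/2+\delta})$. With (28) we get
\[
|p|+t|q|\lesssim t^{-1/2+2\delta}. \tag{29}
\]
So the inequalities (14) are strict on $[t_*,t_1]$, and so is (21) by Lemma~\ref{energy}. At any time when equality holds in (28),
\[
t\frac d{dt}\big(|\Pi p|-t^{-1/2+2\delta}\big)\le-2\delta\,t^{-1/2+2\delta}+\tO(t^{-1/2+\delta})<0. \tag{30}
\]

We claim that $t_*=t_0$ for some $p^1\in\mathcal D$. If $W=0$ this is clear, since (28) is then strict as well. Otherwise, suppose that $t_*>t_0$ for all $p^1$. Then equality holds in (28) at $t_*$. By (30), $t_*$ depends continuously on $p^1$, and $t_*=t_1$ for $p^1\in\partial\mathcal D$. So the map
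\[
p^1\mapsto(t_*/t_1)^{1/2-2\delta}\,\Pi p(t_*)
\]
is a continuous retraction of $\mathcal D$ onto its boundary. This contradicts Brouwer's theorem and proves the claim.

Let $t_1\to\infty$ along a sequence, and let $u_m$ be the solutions selected in this way. The lump depends smoothly on its parameters in $\cX$. Hence (15), (21), (29) and $b_j=O(t^{-1})$ give
\[
\Big\|u_m(t)-\sum_j\phi_{s_j,\kappa}(x-\bar x_j(t),y)\Big\|_\cX\le Ct^{-1/2+2\delta}\qquad(t_0\le t\le t_1),
\]
with $C$ independent of $m$. In particular $u_m(t_0)$ is bounded in $\cX$. By Lemma~\ref{cauchy}, a subsequence converges weakly at every time to a solution $u\in C(\R;\cX)$, even in $y$. The bound passes to the weak limit.
\end{proof}

As an example, take $\tau_0=0$, $\alpha=2$, $\Upsilon=-1$ and $\beta=-6$, as in Fig.~1 of \cite{LZ}, and let $N=2$ and $s_1=s_2=1$. Then $\vartheta=3$, $\gamma^4=576/13$ and $\omega=76/169$. So Eq.~(1) has a 2-rogue wave solution whose lumps, in the original variables, are asymptotically centred at
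\[
y=0,\qquad x=-t\pm\Big(\frac{144}{13}\Big)^{1/4}\sqrt t+\frac{93\sqrt{13}}{338}\log t .
\]

\section{Conclusion}

For $\Upsilon<0$, the gCHKP equation has $N$-rogue wave solutions for every $N$, on every constant background and with arbitrary admissible speeds. The restriction to triangular numbers is therefore a feature of travelling waves only. The trajectories (5) are explicit up to an error that tends to zero, and each cluster can be shifted freely. The symmetry $(x,t)\mapsto(-x,-t)$ gives the corresponding solutions for $t\to-\infty$.

The lumps constructed here lie on one line, and the solutions are not given in closed form. We have not studied their uniqueness, their stability, or their behaviour in the opposite time direction.

\end{document}
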